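\documentclass{amsart}
\usepackage{amssymb,latexsym,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}

\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\tilclass}[1]{\widetilde{\class{#1}}}
\newcommand{\dwclass}[1]{dw\widetilde{\class{#1}}}
\newcommand{\exclass}[1]{ex\widetilde{\class{#1}}}
\newcommand{\dgclass}[1]{dg\widetilde{\class{#1}}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}

\title{A short proof of the recollement theorem for Hovey triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hovey triple, cotorsion pair, homotopy category, recollement}
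\subjclass[2020]{18N40, 18G25, 18G80}

\begin{abstract}
Gillespie proved that three suitably related hereditary abelian model structures determine a recollement of their homotopy categories. We give a short proof, which includes the formulas for the six functors and the accompanying Quillen equivalences. The adjunctions are read off from one comparison of morphism groups, and the localized model structures are obtained from orthogonal classes in a homotopy category. The hereditary hypothesis is never used, so the theorem holds for arbitrary Hovey triples. We then deduce Murfet's recollement for the mock homotopy category of projectives and its generalization to Grothendieck categories.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-introduction}

For a separated noetherian scheme $X$, Murfet~\cite{murfet} used complexes of flat quasi-coherent sheaves to build a substitute $K_m(Proj X)$ for the homotopy category of projectives. He showed that it is a recollement of its subcategory $K_{m,ac}(Proj X)$ of acyclic complexes and the derived category $\class{D}(X)$. Gillespie traced this to a general fact about model categories, his right and left \emph{recollement theorems}~\cite[Theorems~3.4 and~3.5]{gillespie-mock}. The right-hand version starts from three hereditary abelian model structures $\class{M}_i = (\class{C},\class{W}_i,\class{F}_i)$ with the same core, such that $\class{W}_3 \cap \class{F}_1 = \class{F}_2$ and $\class{F}_3 \subseteq \class{F}_1$. It produces an explicit recollement of $\Ho(\class{M}_1)$ by $\Ho(\class{M}_2)$ and $\Ho(\class{M}_3)$, together with two Quillen equivalences.

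This extends work of Becker~\cite{becker} and Gillespie~\cite{gillespie-recollements,gillespie-exact-recollements} on injective model structures, and it is surveyed in~\cite[Section~8]{gillespie-survey}. The proof in~\cite{gillespie-mock} has three stages. First, localized model structures $\class{M}_1/\class{M}_2$ and $\class{M}_1/\class{M}_3$ are constructed by the main theorem of~\cite{gillespie-hovey-triples}, which needs heredity. Next, each is shown to give a colocalization sequence. Finally, the two sequences are glued along a Quillen equivalence and three natural isomorphisms, which are checked on diagrams of approximations.

Our goal is a proof that does without these stages. It rests on one remark, Lemma~\ref{lemma-comparison}. If two Hovey triples have the same cofibrant objects, then maps into an object that is fibrant in both are the same in the two homotopy categories, because the same formula computes them. This remark and its dual give three of the four adjunctions in the recollement, and one long exact sequence gives the fourth. Nothing has to be glued. The localization $\class{M}_1/\class{M}_3$ is needed only for the statement about Quillen equivalences, and we get its trivial objects as an orthogonal class, which is visibly thick. So the proof of Theorems~\ref{them-right} and~\ref{them-left} uses neither~\cite{gillespie-hovey-triples} nor heredity. Equality of the cores is automatic. Apart from Hovey's correspondence, we quote only the basic description of the homotopy category as a triangulated category.

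Several ingredients are familiar. Lemma~\ref{lemma-comparison} is the abelian form of a standard property of Bousfield localizations~\cite{hirschhorn}. The splitting argument of Lemma~\ref{lemma-splitting}, and the observation that $(\tilclass{C}_2,\class{W}_3,\class{F}_1)$ is a Hovey triple, are taken from~\cite{gillespie-mock} and are reproved here. The long exact sequence argument is the usual one for torsion pairs in triangulated categories~\cite{beligiannis-reiten}. For Frobenius categories the link with torsion triples is explained in~\cite{gillespie-exact-recollements}, and related recollements of additive quotient categories are constructed by Hu and Zhou~\cite{hu-zhou}, following Chen, Liu and Yang. What we add is the direct route to the full theorem and the removal of heredity. In the last section we derive the applications to chain complexes given in~\cite{gillespie-mock}.

\section{Notation and preliminaries}\label{sec-preliminaries}

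In this section and the next, $\class{A}$ is an abelian category.

\subsection{Cotorsion pairs and Hovey triples}\label{subsec-hovey}

The symbol $\perp$ refers to the vanishing of $\Ext^1_{\class{A}}$. A \emph{cotorsion pair} $(\class{X},\class{Y})$ consists of classes with $\class{Y} = \class{X}^\perp$ and $\class{X} = {}^\perp\class{Y}$. Both classes are closed under extensions and summands. The pair is \emph{complete} if each object $A$ fits into short exact sequences $Y \mono X \epi A$ and $A \mono Y' \epi X'$ with $X,X' \in \class{X}$ and $Y,Y' \in \class{Y}$. It is \emph{hereditary} if the higher $\Ext$ groups from $\class{X}$ to $\class{Y}$ vanish as well. Its \emph{core} is $\class{X} \cap \class{Y}$. A class is \emph{thick} if it is closed under summands and has the two out of three property for short exact sequences.

A \emph{Hovey triple} $\class{M} = (\class{C},\class{W},\class{F})$ consists of a thick class $\class{W}$ and classes $\class{C},\class{F}$ such that $(\class{C},\tilclass{F})$ and $(\tilclass{C},\class{F})$ are complete cotorsion pairs, where $\tilclass{C} = \class{C} \cap \class{W}$ and $\tilclass{F} = \class{W} \cap \class{F}$. It is \emph{hereditary} if both pairs are. The two pairs have the same core $\omega = \class{C} \cap \class{C}^\perp$, which depends on $\class{C}$ alone. For each object $A$ we choose approximations as follows.
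\[
\begin{array}{lll}
QA \epi A & \text{with } QA \in \class{C} & \text{and kernel in } \tilclass{F},\\
A \mono RA & \text{with } RA \in \class{F} & \text{and cokernel in } \tilclass{C},\\
\widetilde{Q}A \epi A & \text{with } \widetilde{Q}A \in \tilclass{C} & \text{and kernel in } \class{F},\\
A \mono \widetilde{R}A & \text{with } \widetilde{R}A \in \tilclass{F} & \text{and cokernel in } \class{C}.
\end{array}
\]
Subscripts and primes indicate the triple in use. Since $\class{W}$ is thick, the first two approximations show that
\begin{equation}\label{eq-trivial}
\begin{aligned}
\class{W} &= \{\, A \mid \text{there is } A \mono F \epi C \text{ with } F \in \tilclass{F},\ C \in \tilclass{C} \,\}\\
&= \{\, A \mid \text{there is } F \mono C \epi A \text{ with } F \in \tilclass{F},\ C \in \tilclass{C} \,\}.
\end{aligned}
\end{equation}
In particular, a Hovey triple is determined by its two cotorsion pairs.

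\subsection{Homotopy categories}\label{subsec-homotopy}

We use the following standard facts about a Hovey triple $\class{M}$.

\begin{enumerate}
\item[(H1)] $\class{M}$ determines a model structure whose (trivial) cofibrations are the monomorphisms with cokernel in $\class{C}$ (in $\tilclass{C}$), and dually for fibrations. A map is a weak equivalence exactly when it is a monomorphism with cokernel in $\class{W}$ followed by an epimorphism with kernel in $\class{W}$. So the localization $\gamma \colon \class{A} \to \Ho(\class{M})$ depends only on $\class{W}$. Its zero objects are the objects of $\class{W}$. See~\cite[Theorem~2.2 and Lemma~5.8]{hovey} and~\cite{gillespie-exact}.

\item[(H2)] For $A \in \class{C}$ and $B \in \class{F}$, the functor $\gamma$ identifies $\Ho(\class{M})(A,B)$ with $\Hom_{\class{A}}(A,B)/\omega$, the group of maps modulo those factoring through an object of $\omega$. Hence $(\class{C} \cap \class{F})/\omega \to \Ho(\class{M})$ is an equivalence. See~\cite[Theorem~1.2.10]{hovey-book} and~\cite[Proposition~4.4]{gillespie-exact}.

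\item[(H3)] $\Ho(\class{M})$ is triangulated. Each short exact sequence $E = (A \mono B \epi D)$ has a connecting map $\delta(E) \colon D \to \Sigma A$, natural in $E$, which completes it to a distinguished triangle. Up to isomorphism these are all the distinguished triangles. For hereditary $\class{M}$ this is the classical triangulation of the stable category of the Frobenius category $\class{C} \cap \class{F}$; see~\cite[Section~4.2]{gillespie-survey}. In general see~\cite[Section~6, Theorem~6.20]{nakaoka-palu}.
\end{enumerate}

If $\class{M}'$ is a second Hovey triple and $\class{W} \subseteq \class{W}'$, then by (H1) the identity of $\class{A}$ induces a \emph{quotient functor} $\bar{\gamma} \colon \Ho(\class{M}) \to \Ho(\class{M}')$ with kernel $\class{W}'$. We recall why it is exact. The sequence $E_A = (A \mono \widetilde{R}A \epi \widetilde{R}A/A)$ has invertible connecting maps in both categories, so it gives an isomorphism $\bar{\gamma}\Sigma A \cong \Sigma' A$. This is natural, since any map $A \to B$ in $\class{A}$ extends to $E_A \to E_B$. It carries $\bar{\gamma}\delta(E)$ to $\delta'(E)$ for any $E = (A \mono B \epi D)$, since the pullback of $E$ along $QD \to D$ maps to both $E$ and $E_A$ by the identity on $A$.

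As usual, approximations also name functors between homotopy categories, which send a map of $\class{A}$ to a lift of it along the approximations. Below, these functors arise from adjunction bijections given by composing with approximation maps. A lift commutes with those maps, so the adjoints do act on morphisms in this way.

\subsection{Recollements}

\begin{definition}[\cite{BBD}]
Exact functors $\class{T}' \xrightarrow{I} \class{T} \xrightarrow{P} \class{T}''$ between triangulated categories form a \emph{recollement} if each has a left and a right adjoint, $I$ and both adjoints of $P$ are fully faithful, and the essential image of $I$ is the kernel of $P$.
\end{definition}

An adjoint of an exact functor is exact~\cite[Lemma~5.3.6]{neeman-book}. In diagrams, left adjoints are drawn above and right adjoints below.

\section{Localization and recollement from Hovey triples}\label{sec-recollement}

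We begin with the comparison of morphism groups.

\begin{lemma}\label{lemma-comparison}
Let $\class{M} = (\class{C},\class{W},\class{F})$ and $\class{M}' = (\class{C},\class{W}',\class{F}')$ be Hovey triples with $\class{F}' \subseteq \class{F}$. Then $\class{W} \subseteq \class{W}'$, and the following hold.
\begin{enumerate}
\item The map $\bar{\gamma} \colon \Ho(\class{M})(A,B) \to \Ho(\class{M}')(A,B)$ is bijective for all $A \in \class{A}$ and $B \in \class{F}'$. In particular, $\Ho(\class{M})(\class{W}',\class{F}') = 0$.
\item $R' \colon \Ho(\class{M}') \to \Ho(\class{M})$ is a fully faithful right adjoint of $\bar{\gamma}$. Its essential image is the closure of $\class{F}'$ under isomorphisms in $\Ho(\class{M})$.
\end{enumerate}
Dually, if $\class{M}' = (\class{C}',\class{W}',\class{F})$ with $\class{C}' \subseteq \class{C}$, then $\class{W} \subseteq \class{W}'$ and $Q'$ is a fully faithful left adjoint of $\bar{\gamma}$.
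\end{lemma}

\begin{proof}
We have $\tilclass{F} = \class{C}^\perp = \tilclass{F}'$ and $\tilclass{C} = {}^\perp\class{F} \subseteq {}^\perp\class{F}' = \tilclass{C}'$. So the cores agree, and $\class{W} \subseteq \class{W}'$ by~\eqref{eq-trivial}.

For (1) we may replace $A$ by $QA$. Then both groups are $\Hom_{\class{A}}(A,B)/\omega$ by (H2).

For (2), the map $j \colon B \to R'B$ is invertible in $\Ho(\class{M}')$ for every $B$. So (1) gives bijections
\[
\Ho(\class{M})(A,R'B) \cong \Ho(\class{M}')(A,R'B) \cong \Ho(\class{M}')(A,B),
\]
natural in $A$. Thus $R'$ is right adjoint to $\bar{\gamma}$, and it is fully faithful because the counit $j^{-1}$ is invertible. It takes values in $\class{F}'$. If $B \in \class{F}'$, then (1) shows that $j$ is already invertible in $\Ho(\class{M})$.
\end{proof}

The next lemma, which is~\cite[Lemma~4.2]{gillespie-mock}, lets us recognize a Hovey triple from one of its two defining equalities.

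\begin{lemma}\label{lemma-splitting}
Let $(\class{X},\class{Y}_0)$ and $(\class{X}_0,\class{Y})$ be complete cotorsion pairs with $\class{X}_0 \subseteq \class{X}$, and let $\class{V}$ be a thick class containing $\class{X}_0$ and $\class{Y}_0$. Then $\class{X} \cap \class{V} = \class{X}_0$ if and only if $\class{V} \cap \class{Y} = \class{Y}_0$. In that case $(\class{X},\class{V},\class{Y})$ is a Hovey triple.
\end{lemma}

\begin{proof}
Suppose $\class{X} \cap \class{V} = \class{X}_0$. Clearly $\class{Y}_0 \subseteq \class{V} \cap \class{Y}$. Given $Y \in \class{V} \cap \class{Y}$, take $Y \mono Y_0 \epi X$ with $Y_0 \in \class{Y}_0$ and $X \in \class{X}$. Then $X \in \class{X} \cap \class{V} = \class{X}_0$, so the sequence splits and $Y \in \class{Y}_0$. The converse is dual.
\end{proof}

\begin{proposition}\label{prop-localization}
Let $\class{M} = (\class{C},\class{W},\class{F})$ and $\class{M}' = (\class{C},\class{W}',\class{F}')$ be Hovey triples with $\class{F}' \subseteq \class{F}$, and put
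\[
\class{V} = \{\, A \in \class{A} \mid \Ho(\class{M})(\class{W}',A) = 0 \,\}.
\]
Then $\class{M}/\class{M}' = (\tilclass{C}',\class{V},\class{F})$ is a Hovey triple whose cotorsion pairs are $(\tilclass{C}',\class{F}')$ and $(\tilclass{C},\class{F})$.
\end{proposition}

\begin{proof}
As the kernel of the exact functor $\bar{\gamma}$, the class $\class{W}'$ is closed under $\Sigma^{\pm 1}$ in $\Ho(\class{M})$. So $\class{V}$ is thick, by (H3) and the long exact $\Hom$ sequence. It contains $\tilclass{C}$, whose objects are zero in $\Ho(\class{M})$, and it contains $\class{F}'$ by Lemma~\ref{lemma-comparison}(1). An object of $\tilclass{C}' \cap \class{V}$ has no nonzero endomorphism in $\Ho(\class{M})$, so it lies in $\class{C} \cap \class{W} = \tilclass{C}$. Thus $\tilclass{C}' \cap \class{V} = \tilclass{C}$, and Lemma~\ref{lemma-splitting} applies.
\end{proof}

We call $\class{M}/\class{M}'$ the \emph{right localization}. If $\class{M}$ and $\class{M}'$ are hereditary then so is $\class{M}/\class{M}'$, and by~\eqref{eq-trivial} it is the model structure given that name in~\cite{gillespie-mock}. The dual construction is the \emph{left localization} $\class{M}'\backslash\class{M}$.

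\begin{theorem}[Right recollement theorem]\label{them-right}
Let $\class{M}_i = (\class{C},\class{W}_i,\class{F}_i)$, for $i = 1,2,3$, be Hovey triples in an abelian category. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\class{W}_3 \cap \class{F}_1 = \class{F}_2$ and $\class{F}_3 \subseteq \class{F}_1$;
\item[(b)] $\tilclass{C}_2 \cap \class{W}_3 = \tilclass{C}_1$ and $\class{F}_2 \subseteq \class{W}_3$.
\end{enumerate}
When they hold, there is a recollement
\[
\begin{tikzcd}[column sep=huge]
\Ho(\class{M}_2) \arrow[r, "R_2"] &
\Ho(\class{M}_1) \arrow[l, bend right=35, "Q_1"'] \arrow[l, bend left=35, "\widetilde{Q}_3 \circ R_1"] \arrow[r, "\bar{\gamma}"] &
\Ho(\class{M}_3). \arrow[l, bend right=35, "\widetilde{Q}_2"'] \arrow[l, bend left=35, "R_3"]
\end{tikzcd}
\]
Moreover, the identity functors $\class{M}_1/\class{M}_2 \to \class{M}_3$ and $\class{M}_1/\class{M}_3 \to \class{M}_2$ are left Quillen equivalences. We have $\Ho(\class{M}_1/\class{M}_2) = \Ho(\class{M}_3)$ and $\Ho(\class{M}_1/\class{M}_3) \cong \Ho(\class{M}_2)$.
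\end{theorem}

\begin{proof}
Write $\class{T} = \Ho(\class{M}_1)$.

\emph{The two conditions.} For $i = 2,3$, the inclusion $\class{F}_i \subseteq \class{F}_1$ is equivalent to $\tilclass{C}_1 \subseteq \tilclass{C}_i$. So either condition implies $\class{F}_2, \class{F}_3 \subseteq \class{F}_1$ and $\tilclass{C}_1, \class{F}_2 \subseteq \class{W}_3$. Lemma~\ref{lemma-splitting}, applied to $(\tilclass{C}_2,\class{F}_2)$, $(\tilclass{C}_1,\class{F}_1)$ and $\class{W}_3$, now shows that (a) and (b) are equivalent, and that they make $(\tilclass{C}_2,\class{W}_3,\class{F}_1)$ a Hovey triple. This triple has the cotorsion pairs of $\class{M}_1/\class{M}_2$, so it is $\class{M}_1/\class{M}_2$. By (H1) it has the same weak equivalences and homotopy category as $\class{M}_3$.

\emph{The adjoints of $\bar{\gamma}$.} We thus have two models for the target of $\bar{\gamma}$. The model $\class{M}_3$ has the cofibrant objects of $\class{M}_1$, and $\class{M}_1/\class{M}_2$ has its fibrant objects. By Lemma~\ref{lemma-comparison} and its dual, $\bar{\gamma}$ has the fully faithful right adjoint $R_3$ and the fully faithful left adjoint $\widetilde{Q}_2$.

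\emph{The kernel of $\bar{\gamma}$.} By Lemma~\ref{lemma-comparison}, $R_2$ is fully faithful and right adjoint to the quotient functor $\class{T} \to \Ho(\class{M}_2)$. So it is exact. That quotient functor is isomorphic to $Q_1$ through the maps $Q_1A \to A$. The essential image of $R_2$ is the isomorphism closure in $\class{T}$ of $\class{F}_2 = \class{W}_3 \cap \class{F}_1$. This closure is $\class{W}_3 = \ker\bar{\gamma}$, because every object $A$ is isomorphic in $\class{T}$ to $R_1A \in \class{F}_1$.

\emph{The right adjoint of $R_2$.} Given $A$, put $P = \widetilde{Q}_3R_1A$ and consider the sequence $K \mono P \epi R_1A$. Here $K \in \class{F}_3 \subseteq \class{F}_1$, so $P \in \class{W}_3 \cap \class{F}_1 = \class{F}_2$. For every $B$ we obtain bijections
\[
\Ho(\class{M}_2)(B,P) \cong \class{T}(R_2B,P) \cong \class{T}(R_2B,R_1A) \cong \class{T}(R_2B,A),
\]
natural in $B$. The first is Lemma~\ref{lemma-comparison}(1) for $\class{M}_1$ and $\class{M}_2$. The second comes from the long exact $\Hom$ sequence: $R_2B$ and $\Sigma^{-1}R_2B$ lie in $\class{W}_3$, and $\class{T}(\class{W}_3,K) = 0$ by Lemma~\ref{lemma-comparison}(1) for $\class{M}_1$ and $\class{M}_3$. So $\widetilde{Q}_3 \circ R_1$ is right adjoint to $R_2$, and the recollement is established.

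\emph{The Quillen equivalences.} For $i = 2,3$, the cofibrant and trivially cofibrant objects of $\class{M}_1/\class{M}_i$ are $\tilclass{C}_i$ and $\tilclass{C}_1$. Hence both identity functors are left Quillen, and it suffices to see that their derived functors are equivalences~\cite[Proposition~1.3.13]{hovey-book}. For the first this holds because the weak equivalences agree. For the second, $\class{M}_1/\class{M}_3$ and $\class{M}_2$ have the same core $\omega$ and the same cofibrant-fibrant objects $\tilclass{C}_3 \cap \class{F}_1 = \class{C} \cap \class{F}_2$. Under (H2), the derived functor is therefore the identity of $(\class{C} \cap \class{F}_2)/\omega$.
\end{proof}

Passing to the opposite category gives the following.

\begin{theorem}[Left recollement theorem]\label{them-left}
Let $\class{M}_i = (\class{C}_i,\class{W}_i,\class{F})$, for $i = 1,2,3$, be Hovey triples in an abelian category. The following conditions are equivalent:
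\begin{enumerate}
\item[(a)] $\class{W}_3 \cap \class{C}_1 = \class{C}_2$ and $\class{C}_3 \subseteq \class{C}_1$;
\item[(b)] $\tilclass{F}_2 \cap \class{W}_3 = \tilclass{F}_1$ and $\class{C}_2 \subseteq \class{W}_3$.
\end{enumerate}
When they hold, the identity functors $\class{M}_3 \to \class{M}_2\backslash\class{M}_1$ and $\class{M}_2 \to \class{M}_3\backslash\class{M}_1$ are left Quillen equivalences, and there is a recollement
\[
\begin{tikzcd}[column sep=huge]
\Ho(\class{M}_2) \arrow[r, "Q_2"] &
\Ho(\class{M}_1) \arrow[l, bend right=35, "\widetilde{R}_3 \circ Q_1"'] \arrow[l, bend left=35, "R_1"] \arrow[r, "\bar{\gamma}"] &
\Ho(\class{M}_3). \arrow[l, bend right=35, "Q_3"'] \arrow[l, bend left=35, "\widetilde{R}_2"]
\end{tikzcd}
\]
\end{theorem}

\section{Models for Murfet's recollement}\label{sec-murfet}

It remains to supply the three models to which Theorem~\ref{them-left} is applied in~\cite[Theorems~4.5 and~4.7]{gillespie-mock}. We follow the construction given there, from the same published results, and claim no novelty for it.

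\subsection{Complexes over a Grothendieck category}

Let $\class{G}$ be a Grothendieck category. From now on $(\class{A},\class{B})$ is a hereditary cotorsion pair in $\class{G}$ such that $\class{A}$ contains a set of generators and $\class{B} = \class{S}^\perp$ for some set $\class{S}$.

We work in the category of chain complexes over $\class{G}$. Let $\class{E}$ be the class of exact complexes and $\dwclass{A}$ the class of complexes with components in $\class{A}$, and put $\exclass{A} = \dwclass{A} \cap \class{E}$. Let $\tilclass{A}$ and $\tilclass{B}$ be the classes of exact complexes with cycles in $\class{A}$ and in $\class{B}$. Put $\dgclass{A} = {}^\perp\tilclass{B}$ and $\dgclass{B} = \tilclass{A}^\perp$. A class is \emph{deconstructible} if it consists of all transfinite extensions of the objects in some set. We quote four results.

\begin{enumerate}
\item[(C1)] In a Grothendieck category, a cotorsion pair whose left class contains a set of generators is cogenerated by a set exactly when that class is deconstructible, and it is then complete. See~\cite[Section~2]{saorin-stovicek} and~\cite[Proposition~2.9]{stovicek-hill}. A complete cotorsion pair is hereditary exactly when its left class is closed under kernels of epimorphisms~\cite[Lemma~6.17]{stovicek-exact}.

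\item[(C2)] $(\dgclass{A},\class{E},\dgclass{B})$ is a hereditary Hovey triple with $\dgclass{A} \cap \class{E} = \tilclass{A}$~\cite[Section~7]{stovicek-exact}. The complexes in $\dgclass{A}$ and $\dgclass{B}$ have components in $\class{A}$ and $\class{B}$, respectively.

\item[(C3)] $\dwclass{A}$ and $\exclass{A}$ are left classes of cotorsion pairs~\cite[Propositions~3.2 and~3.3]{gillespie-degreewise}. If $\class{A}$ is deconstructible then so is $\dwclass{A}$. The class $\class{E}$ is deconstructible, and so is the intersection of two deconstructible classes~\cite[Theorem~4.2 and Proposition~2.9]{stovicek-hill}.

\item[(C4)] Complete hereditary cotorsion pairs $(\class{X},\class{Y}_0)$ and $(\class{X}_0,\class{Y})$ with equal cores and $\class{X}_0 \subseteq \class{X}$ are the cotorsion pairs of a Hovey triple $(\class{X},\class{W},\class{Y})$~\cite[Theorem~1.1]{gillespie-hovey-triples}.
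\end{enumerate}

\begin{theorem}\label{them-complexes}
There are hereditary Hovey triples
\[
\class{M}_1 = (\dwclass{A},\class{W}_1,\dgclass{B}), \quad
\class{M}_2 = (\exclass{A},\class{W}_2,\dgclass{B}), \quad
\class{M}_3 = (\dgclass{A},\class{E},\dgclass{B}),
\]
whose common core is the class of contractible complexes with components in $\class{A} \cap \class{B}$. They give the recollement of Theorem~\ref{them-left}.
\end{theorem}

\begin{proof}
By (C1) and (C3), the classes $\dwclass{A}$ and $\exclass{A}$ are deconstructible. They contain the disk complexes on the generators in $\class{A}$, and they are closed under kernels of epimorphisms. So they are left classes of complete hereditary cotorsion pairs.

Let $\class{X}$ be any of $\tilclass{A}$, $\exclass{A}$ and $\dwclass{A}$. If $Z \in \class{X} \cap \class{X}^\perp$, then $Z$ has components in $\class{A} \cap \class{B}$, because $\class{X}^\perp \subseteq \dgclass{B}$. It is contractible, because $\Sigma Z \in \class{X}$ and so $Z \mono \operatorname{Cone}(1_Z) \epi \Sigma Z$ splits. Conversely, a contractible $Z$ with components in $\class{A} \cap \class{B}$ lies in $\tilclass{A}$. Any sequence $Z \mono Y \epi X$ with $X \in \class{X}$ splits in each degree, and then splits since $Z$ is contractible. So the three cores are as stated.

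Now (C4), with $(\class{X}_0,\class{Y}) = (\tilclass{A},\dgclass{B})$, gives $\class{M}_1$ and $\class{M}_2$, while (C2) gives $\class{M}_3$. Condition (a) of Theorem~\ref{them-left} reads $\class{E} \cap \dwclass{A} = \exclass{A}$ and $\dgclass{A} \subseteq \dwclass{A}$, and both hold.
\end{proof}

\subsection{Flat sheaves}

Let $X$ be a scheme such that $\textnormal{Qco}(X)$ has a flat generator. The class $\class{A}$ of flat quasi-coherent sheaves is then the left class of a hereditary cotorsion pair cogenerated by a set~\cite{enochs-estrada}. Murfet's categories $K_m(Proj X)$ and $K_{m,ac}(Proj X)$ are the Verdier quotients by $\tilclass{A}$ of the chain homotopy categories of $\dwclass{A}$ and $\exclass{A}$.

\begin{corollary}
For such a scheme, Theorem~\ref{them-complexes} gives a recollement
\[
K_{m,ac}(Proj X) \longrightarrow K_m(Proj X) \longrightarrow \class{D}(X).
\]
\end{corollary}

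\begin{proof}
The trivial objects of $\class{M}_3$ are the exact complexes, so $\Ho(\class{M}_3) = \class{D}(X)$. For $i = 1,2$, the category $\Ho(\class{M}_i)$ is the localization of the cofibrant complexes at the weak equivalences~\cite[Section~1.2]{hovey-book}. A map $f$ between cofibrant complexes factors through its mapping cylinder, as a cofibration with cokernel $\operatorname{Cone}(f)$ followed by an epimorphism with kernel in $\tilclass{A}$. So $f$ is a weak equivalence exactly when its cone is trivially cofibrant, that is, lies in $\tilclass{A}$. Inverting these maps identifies chain homotopic maps, and so yields the two Verdier quotients.
\end{proof}

\begin{thebibliography}{99}

\bibitem{becker}
H.~Becker, \emph{Models for singularity categories}, Adv. Math. \textbf{254} (2014), 187--232.

\bibitem{BBD}
A.~A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

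\bibitem{beligiannis-reiten}
A.~Beligiannis and I.~Reiten, \emph{Homological and homotopical aspects of torsion theories}, Mem. Amer. Math. Soc. \textbf{188} (2007), no.~883.

\bibitem{enochs-estrada}
E.~Enochs and S.~Estrada, \emph{Relative homological algebra in the category of quasi-coherent sheaves}, Adv. Math. \textbf{194} (2005), 284--295.

\bibitem{gillespie-degreewise}
J.~Gillespie, \emph{Cotorsion pairs and degreewise homological model structures}, Homology Homotopy Appl. \textbf{10} (2008), 283--304.

\bibitem{gillespie-exact}
J.~Gillespie, \emph{Model structures on exact categories}, J. Pure Appl. Algebra \textbf{215} (2011), 2892--2902.

\bibitem{gillespie-hovey-triples}
J.~Gillespie, \emph{How to construct a Hovey triple from two cotorsion pairs}, Fund. Math. \textbf{230} (2015), 281--289.

\bibitem{gillespie-recollements}
J.~Gillespie, \emph{Gorenstein complexes and recollements from cotorsion pairs}, Adv. Math. \textbf{291} (2016), 859--911.

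\bibitem{gillespie-exact-recollements}
J.~Gillespie, \emph{Exact model structures and recollements}, J. Algebra \textbf{458} (2016), 265--306.

\bibitem{gillespie-mock}
J.~Gillespie, \emph{Models for mock homotopy categories of projectives}, arXiv:1412.4082.

\bibitem{gillespie-survey}
J.~Gillespie, \emph{Hereditary abelian model categories}, Bull. Lond. Math. Soc. \textbf{48} (2016), 895--922.

\bibitem{hirschhorn}
P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr., vol.~99, Amer. Math. Soc., 2003.

\bibitem{hovey-book}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer. Math. Soc., 1999.

\bibitem{hovey}
M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem{hu-zhou}
Y.~Hu and P.~Zhou, \emph{Recollements arising from cotorsion pairs on extriangulated categories}, arXiv:1912.05928.

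\bibitem{murfet}
D.~Murfet, \emph{The mock homotopy category of projectives and Grothendieck duality}, Ph.D. thesis, Australian National University, 2007.

\bibitem{nakaoka-palu}
H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), 117--193.

\bibitem{neeman-book}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud., vol.~148, Princeton Univ. Press, 2001.

\bibitem{saorin-stovicek}
M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. \textbf{228} (2011), 968--1007.

\bibitem{stovicek-hill}
J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Deconstructibility and the Hill lemma in Grothendieck categories}, Forum Math. \textbf{25} (2013), 193--219.

\bibitem{stovicek-exact}
J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Exact model categories, approximation theory, and cohomology of quasi-coherent sheaves}, in: Advances in representation theory of algebras, Eur. Math. Soc., 2013, 297--367.

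\end{thebibliography}

\end{document}
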